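\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\proj}{\operatorname{proj}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
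\newcommand{\R}{\mathbb{R}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\begin{document}
\title{The cones of $\mathbf{g}$-vectors via division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Haerizadeh and Yassemi: over any finite-dimensional algebra, the cone of a g-vector $g$ is rational and simplicial, and some multiple of $g$ satisfies the ray condition. We regard a general presentation of $tg$ as a presentation of $g$ with coefficients in a division algebra of degree $t$. This also shows that the generically indecomposable summands of all multiples of $g$ lie on finitely many rays. We then recover, in a sharper form, their comparison of the cone with the $\TF$-equivalence class.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Derksen and Fei \cite{DF15} attached to each g-vector $g$ of a finite-dimensional algebra $\Lambda$ a generic decomposition $g=g_1\oplus\cdots\oplus g_s$. It records how a general projective presentation of class $g$ breaks into indecomposables. They asked whether the multiples of a wild, generically indecomposable g-vector remain generically indecomposable. Asai and Iyama called this property the ray condition and showed that it can fail \cite[Example 5.9]{AI24}. In their example, the cone spanned by $\ind(g)=\{g_1,\ldots,g_s\}$ grows when $g$ is replaced by a multiple. One is thus led to the \emph{cone of $g$}, which is spanned by $\ind(\N g)=\bigcup_{t\ge1}\ind(tg)$.

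This cone carries information about the wall-chamber structure of $\Lambda$. The chambers are the $\TF$-equivalence classes of full dimension \cite{As21}, and the open cone of any g-vector $g$ lies in its class $[g]_{\TF}$ \cite{AI24}. Asai and Iyama conjectured that the two sets are equal, and proved it for hereditary and $E$-tame algebras. Yan and Zhu \cite{YZ26} recently disproved the general conjecture.

Our purpose is to give a simple proof of the main theorem of Haerizadeh and Yassemi \cite[Theorem 1.3 and Corollary 6.3]{HY25}, which describes the cone over an arbitrary algebra.

\begin{theorem}[\ref{thm:main}]\label{intro:main}
Every g-vector $g$ has a multiple $tg$, $t\in\N$, that satisfies the ray condition. For any such $t$, the set $\ind(tg)$ is linearly independent and
\[\Cone\{\ind(\N g)\}=\Cone\{\ind(tg)\}.\]
In particular, the cone of $g$ is rational and simplicial.
\end{theorem}

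The difficulty is that summands might keep splitting as $t$ becomes more divisible. The obvious bound on the number of summands of $tg$ is $t\|g\|$, where $\|g\|$ is the $\ell^1$-norm, and it grows with $t$. The argument of \cite{HY25} introduces reduced g-vectors, separates the tame summands from the wild ones, and analyzes the boundary of the cone. It relies on $\TF$-equivalence and on the description of semistable torsion classes by morphisms \cite{AI24,Fe23}. We replace all of this with the following observation.

\begin{proposition}[\ref{prop:key}]\label{intro:key}
For every g-vector $g$ and $t\in\N$, there are non-zero g-vectors $u_1,\ldots,u_r$ with $tg=tu_1\oplus\cdots\oplus tu_r$ and $\ind(tu_j)\subseteq\Q^{>0}u_j$ for all $j$.
\end{proposition}

Since the $u_j$ are \emph{integer} vectors, we have $r\le\|g\|$ for every $t$. Theorem \ref{intro:main} follows by taking $r$ as large as possible. Apart from textbook algebra, the proof uses only the decomposition theorem of Derksen and Fei.

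The other two theorems on cones in \cite{HY25}, namely Theorems 1.4 and 1.2 there, concern $\TF$-equivalence classes. We deduce both, using results of \cite{As21,AI24} that are also used in \cite{HY25}. Condition $(2')$ below is an addition. It shows that passing to the interior of $[g]_{\TF}$ makes no difference.

\begin{theorem}[\ref{cor:dim} and \ref{cor:tame}]\label{intro:TF}
Let $g$ be a g-vector whose cone has dimension $d$. The conditions
\begin{itemize}
\item[$(1)$] $\dim_\R\langle[g]_{\TF}\rangle_\R=d$,
\item[$(2)$] $[g]_{\TF}^\circ=\Cone^\circ\{\ind(\N g)\}$,
\item[$(2')$] $[g]_{\TF}=\Cone^\circ\{\ind(\N g)\}$,
\item[$(3)$] $\dim_\R W_g=|\Lambda|-d$,
\item[$(4)$] $W_g=\Ker\langle[g]_{\TF},-\rangle$
\end{itemize}
satisfy $(1)\Leftrightarrow(2)\Leftrightarrow(2')$ and $(3)\Leftrightarrow(2)+(4)$. If $g$ is tame, all of them hold and $[g]_{\TF}=\Cone^\circ\{\ind(g)\}$.
\end{theorem}

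The idea of replacing general $t\times t$ matrices by elements of a division algebra is borrowed from the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite[Lemma 5.6]{IQS17}; see also \cite{DM18}, where it is derived from Amitsur's theorem on generic matrices. That lemma says that the maximal rank in the $t$-th blow-up of a matrix space is divisible by $t$. Proposition \ref{intro:key} is an analogue for direct summands, which we have not found in the literature. A related divisibility for stable quiver representations appears in \cite{HS20}. The consequences of the ray condition in Theorem \ref{intro:main} are known from \cite[Proposition 5.3]{AI24} and \cite{HY24}, and we include their short proofs. Our treatment of $\TF$-equivalence classes adapts a perturbation argument from \cite[Section 2.2]{AI24} and \cite[Theorem 5.11]{HY25}. Under the ray condition, a version of Theorem \ref{intro:TF} is \cite[Proposition 5.4]{AI24}.

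\section{Conventions}
We fix a basic finite-dimensional algebra $\Lambda$ over an algebraically closed field $k$ of any characteristic. Modules over $\Lambda$ and its scalar extensions are finitely generated right modules, $\otimes$ means $\otimes_k$, and $\N=\{1,2,\ldots\}$. The indecomposable projective modules are $P_{(i)}=e_i\Lambda$ for $1\le i\le n=|\Lambda|$, and $\nu$ is the Nakayama functor. A \emph{g-vector} is an element $g=\sum_i g(i)[P_{(i)}]$ of $K_0(\proj\Lambda)=\mathbb{Z}^n$, and $\|g\|=\sum_i|g(i)|$. The pairing $\langle[P],M\rangle=\dim_k\Hom_\Lambda(P,M)$ makes $K_0(\proj\Lambda)_\R=\R^n$ dual to $K_0(\mod\Lambda)_\R$.

For $X\subseteq\R^n$, we write $\langle X\rangle_\R$ for its span, $X^\circ$ for its interior in that span, and $\Cone X$ for the set of its non-negative linear combinations. If $X$ is finite, then $\Cone^\circ X=\sum_{x\in X}\R^{>0}x$. Empty sums are zero.

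\section{Preliminaries and background}
This section collects what we need about generic decompositions. A \emph{presentation} is a morphism between projective modules, viewed as an object of the category of morphisms. This category is Krull--Schmidt. Write a g-vector as $g=[P^{g+}]-[P^{g-}]$, where $P^{g+}$ and $P^{g-}$ share no indecomposable summand, and put $\Hom_\Lambda(g)=\Hom_\Lambda(P^{g-},P^{g+})$.

The notation $g=g_1\oplus\cdots\oplus g_s$ means that a general element of $\Hom_\Lambda(g)$, that is, every element of some dense open subset, is isomorphic to $a_1\oplus\cdots\oplus a_s$ with $a_i\in\Hom_\Lambda(g_i)$. In this case $P^{g\pm}\cong\bigoplus_iP^{g_i\pm}$, so
\begin{equation}\label{eq:norm}
\|g\|=\|g_1\|+\cdots+\|g_s\|.
\end{equation}
We call $g$ \emph{generically indecomposable} if a general element of $\Hom_\Lambda(g)$ is indecomposable.

For presentations $a\colon P^-\to P^+$ and $b\colon R^-\to R^+$, let $e(a,b)$ be the dimension of the cokernel of
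\begin{equation}\label{eq:e}
\begin{aligned}
\Hom_\Lambda(P^+,R^+)\oplus\Hom_\Lambda(P^-,R^-)&\longrightarrow\Hom_\Lambda(P^-,R^+),\\
(x,y)&\longmapsto xa-by.
\end{aligned}
\end{equation}
Write $g\perp h$ if $e(a,b)=e(b,a)=0$ for some pair $(a,b)\in\Hom_\Lambda(g)\times\Hom_\Lambda(h)$. This is an open condition on the pair, so it then holds for a general pair.

\begin{theorem}[{\cite[Theorem 4.4]{DF15}; see also \cite[Proposition 2.21]{AI24}}]\label{thm:DF}
Let $g$ be a g-vector.
\begin{itemize}
\item[$(1)$] If $g=g_1+\cdots+g_s$, then $g=g_1\oplus\cdots\oplus g_s$ if and only if $g_i\perp g_j$ for all $i\ne j$.
\item[$(2)$] Up to order, $g$ is a direct sum of generically indecomposable g-vectors in exactly one way. The terms are the g-vectors of the indecomposable summands of a general element of $\Hom_\Lambda(g)$.
\end{itemize}
\end{theorem}

The expression in $(2)$ is the \emph{generic decomposition} of $g$, and $\ind(g)$ is the set of its terms.

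\begin{definition}
A g-vector $g$ is \emph{tame} if $g\perp g$, or equivalently $2g=g\oplus g$, and \emph{wild} otherwise. It satisfies the \emph{ray condition} if $sh$ is generically indecomposable for every wild $h\in\ind(g)$ and every $s\in\N$. Its \emph{cone} is $\Cone\{\ind(\N g)\}$, and its \emph{open cone} is
\[\Cone^\circ\{\ind(\N g)\}:=\bigcup_{t\in\N}\Cone^\circ\{\ind(tg)\}.\]
\end{definition}

The following rules are standard.

\begin{lemma}\label{lem:rules}
Let $g=\bigoplus_ig_i$ and $h=\bigoplus_jh_j$. Then $g\perp h$ if and only if $g_i\perp h_j$ for all $i,j$. In this case, $sg\perp s'h$ for all $s,s'\in\N$.
\end{lemma}
\begin{proof}
The number $e(a,b)$ is additive in each argument. For ``only if'', decompose a general pair $(a,b)$. For ``if'', take the direct sums of general $a_i\in\Hom_\Lambda(g_i)$ and of general $b_j\in\Hom_\Lambda(h_j)$. For the last claim, use $(a^{\oplus s},b^{\oplus s'})$.
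\end{proof}

Thus a direct sum of g-vectors stays direct when its terms are grouped, decomposed further, or multiplied by positive integers. Also, multiples and direct summands of tame g-vectors are tame. We use these facts without further mention.

\section{\texorpdfstring{$\TF$}{TF}-equivalence classes}
This section is needed only for Theorem \ref{intro:TF}. For $\theta\in\R^n$, put
\begin{align*}
\oT_\theta&=\{M\in\mod\Lambda\mid\langle\theta,X\rangle\ge0\text{ for every quotient $X$ of $M$}\},\\
\oF_\theta&=\{M\in\mod\Lambda\mid\langle\theta,X\rangle\le0\text{ for every submodule $X$ of $M$}\}.
\end{align*}
The class $[\theta]_{\TF}$ consists of all $\eta$ with $\oT_\eta=\oT_\theta$ and $\oF_\eta=\oF_\theta$. Let $W_\theta\subseteq K_0(\mod\Lambda)_\R$ be spanned by the classes of the modules in $\mathcal{W}_\theta=\oT_\theta\cap\oF_\theta$. Its annihilator $W_\theta^\perp\subseteq\R^n$ is defined by integral equations, so it is spanned by g-vectors. It contains $\theta$ and depends only on $[\theta]_{\TF}$, so it contains $[\theta]_{\TF}$.

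\begin{proposition}\label{prop:AI}
Let $u$ and $h$ be g-vectors.
\begin{itemize}
\item[$(1)$] \cite[Theorem 2.17]{As21} The class $[u]_{\TF}$ is convex.
\item[$(2)$] \cite[Theorem 1.1]{AI24} We have $\Cone^\circ\{\ind(u)\}\subseteq[u]_{\TF}$.
\item[$(3)$] \cite[Corollary 4.5]{AI24} We have $h\perp su$ for some $s\in\N$ if and only if some $a\in\Hom_\Lambda(h)$ satisfies $\Coker a\in\oT_u$ and $\Ker\nu a\in\oF_u$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:perturb}
Let $u$ and $h$ be g-vectors with $h\perp u$.
\begin{itemize}
\item[$(1)$] For every g-vector $x\in W_u^\perp$, there are $m,s\in\N$ with $h\perp s(mu-x)$.
\item[$(2)$] If $h\in W_u^\perp$, then $h\in\Cone\{\ind(\N u)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
$(1)$ Take $a$ as in Proposition \ref{prop:AI}(3), and let $X$ be a quotient of $\Coker a$. Either $\langle u,X\rangle\ge1$, or $\langle u,X\rangle=0$. In the second case $X\in\mathcal{W}_u$, because $X\in\oT_u$, and hence $\langle x,X\rangle=0$. The quotients $X$ have only finitely many dimension vectors, so $\Coker a\in\oT_{mu-x}$ for all large $m$. Dually, $\Ker\nu a\in\oF_{mu-x}$ for all large $m$. Now apply Proposition \ref{prop:AI}(3) to $mu-x$ and $h$.

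$(2)$ Taking $x=h$ gives $smu=sh\oplus s(mu-h)$. Hence $sh$ is a sum of elements of $\ind(smu)$.
\end{proof}

\section{Generic decompositions of multiples}
In this section we prove Proposition \ref{intro:key}. Division algebras of degree $t>1$ exist only over larger fields than $k$, so we first check that enlarging the field is harmless. We identify the g-vectors of $\Lambda$ and of its scalar extensions through their coordinates.

\begin{lemma}\label{lem:field}
Let $L\supseteq k$ be an algebraically closed field. Then every g-vector has the same generic decomposition over $\Lambda$ and over $\Lambda\otimes L$.
\end{lemma}
\begin{proof}
Over both fields, the map \eqref{eq:e} is given by the same matrix of linear forms in $(a,b)$. As $k$ is infinite, a minor vanishes identically over $k$ if and only if it does so over $L$. Hence the relation $\perp$ is unchanged. By Theorem \ref{thm:DF}, this relation determines which sums are direct, and therefore also which g-vectors are generically indecomposable.
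\end{proof}

For each $t\in\N$, there is a division ring $D$ of dimension $t^2$ over its center $F$, with $F\supseteq k$. For example, let $\sigma$ permute the variables of $K=k(x_1,\ldots,x_t)$ cyclically, and take the twisted Laurent series ring $D=K((y;\sigma))$, whose center is $F=K^\sigma((y^t))$. If $L$ is an algebraic closure of $F$, then $D\otimes_FL\cong M_t(L)$. See \cite[\S\S14--15]{La01} for these facts.

\begin{proposition}\label{prop:key}
For every g-vector $g$ and $t\in\N$, there are non-zero g-vectors $u_1,\ldots,u_r$ such that
\[tg=tu_1\oplus\cdots\oplus tu_r\qquad\text{and}\qquad\ind(tu_j)\subseteq\Q^{>0}u_j\quad\text{for all }j.\]
\end{proposition}
\begin{proof}
Take $D$, $F$ and $L$ as above, and identify $D\otimes_FL$ with $M_t(L)$.

\smallskip\noindent
\textbf{First step: a general presentation of $tg$ defined over $D$.}
For projective $\Lambda$-modules $P$ and $R$, we have
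\begin{align*}
\Hom_{\Lambda\otimes D}(P\otimes D,R\otimes D)&=\Hom_\Lambda(P,R)\otimes D,\\
\Hom_{\Lambda\otimes L}(P\otimes L^t,R\otimes L^t)&=\Hom_\Lambda(P,R)\otimes M_t(L).
\end{align*}
The second space is obtained from the first by applying $-\otimes_FL$, compatibly with composition. So a presentation $a\in\Hom_\Lambda(g)\otimes D$ over $\Lambda\otimes D$ can also be read as an element $a_L$ of $\Hom_{\Lambda\otimes L}(tg)$. The assignment $a\mapsto a_L$ preserves isomorphisms and direct sums. Since endomorphisms are the solutions of linear equations, $\End(a_L)=\End(a)\otimes_FL$.

The field $F$ is infinite, so the elements $a_L$ are Zariski dense in $\Hom_{\Lambda\otimes L}(tg)$. By Theorem \ref{thm:DF}(2) and Lemma \ref{lem:field}, we can therefore choose $a$ such that the g-vectors of the indecomposable summands of $a_L$ are the terms of the generic decomposition of $tg$.

\smallskip\noindent
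\textbf{Second step: decomposing over $D$.}
Write $a\cong b_1\oplus\cdots\oplus b_r$ with each $b_j$ indecomposable over $\Lambda\otimes D$. The endomorphism ring $\End_\Lambda(P_{(i)})\otimes D$ of $P_{(i)}\otimes D$ is local, since it has a nilpotent ideal with quotient $D$. By the Krull--Schmidt theorem for $P^{g\pm}\otimes D$, we may thus assume that $b_j\in\Hom_\Lambda(u_j)\otimes D$, for non-zero g-vectors $u_j$ with sum $g$.

The isomorphism $a_L\cong\bigoplus_j(b_j)_L$ sorts the terms of the generic decomposition of $tg$ into $r$ groups, with sums $tu_1,\ldots,tu_r$. Hence $tg=\bigoplus_jtu_j$, and the $j$-th group is the generic decomposition of $tu_j$.

\smallskip\noindent
\textbf{Third step: each group lies on one ray.}
Fix $j$, write $u=u_j$ and $b=b_j$, and let $h\in\ind(tu)$. As $b$ is indecomposable, $E=\End(b)$ is a finite-dimensional local $F$-algebra. Let $\Delta$ be its unique simple left module. By the second step, $h$ is the g-vector of the image of an idempotent $\varepsilon\in\End(b_L)=E\otimes_FL$. In particular, each coordinate $h(i)$ is zero or has the sign of $u(i)$.

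Put $P=P^{u-}\oplus P^{u+}$ and $T_i=(P/\rad P)e_i$, so that $\dim_kT_i=|u(i)|$. The algebra $E\subseteq\End_\Lambda(P)\otimes D$ acts on the left on $V_i=T_i\otimes D$. The rank of $\varepsilon$ on $T_i\otimes L^t$ counts the summands $P_{(i)}\otimes L$ of $\varepsilon(P\otimes L^t)$, so it equals $|h(i)|$.

We compute the rank of $\varepsilon$ on the $(E\otimes_FL)$-module $V_i\otimes_FL=T_i\otimes M_t(L)$ in two ways. On the one hand, this module is a direct sum of $t$ copies of $T_i\otimes L^t$. On the other hand, a composition series of $V_i$ over $E$ filters it by $t^2|u(i)|/\dim_F\Delta$ copies of $\Delta\otimes_FL$. The rank of an idempotent is additive along a filtration, so
\[t\,|h(i)|=\frac{t^2\,|u(i)|}{\dim_F\Delta}\cdot\rank\bigl(\varepsilon|_{\Delta\otimes_FL}\bigr).\]
Thus $h=cu$ for a rational number $c\ge0$, and $c>0$ because $h\neq0$.
\end{proof}

Together with \eqref{eq:norm}, this already shows that the cone of $g$ is rational and polyhedral.

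\begin{corollary}
Every element of $\ind(\N g)$ is a positive rational multiple of one of the finitely many g-vectors $u$ with $\|u\|\le\|g\|$.
\end{corollary}

\section{Main results}
We first deduce Theorem \ref{intro:main} from Proposition \ref{prop:key}. Then we compare the cone of a g-vector with its $\TF$-equivalence class.

\subsection{Cones of g-vectors and the ray condition}
\begin{theorem}\label{thm:main}
Let $g$ be a g-vector.
\begin{itemize}
\item[$(1)$] There is $t\in\N$ such that $tg$ satisfies the ray condition.
\item[$(2)$] For any such $t$, the set $\ind(tg)$ is linearly independent, and
\[\Cone\{\ind(\N g)\}=\Cone\{\ind(tg)\},\qquad\Cone^\circ\{\ind(\N g)\}=\Cone^\circ\{\ind(tg)\}.\]
\end{itemize}
\end{theorem}
\begin{proof}
$(1)$ Consider all expressions $tg=tu_1\oplus\cdots\oplus tu_r$ with $t\in\N$ and non-zero g-vectors $u_j$. By \eqref{eq:norm} we have $r\le\|g\|$, so we can choose one with $r$ maximal. It remains valid when $t$ is replaced by a multiple $st$. Applied to $u_j$ and $st$, Proposition \ref{prop:key} must give a single term, since otherwise we could increase $r$. Hence
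\[\ind(stu_j)\subseteq\Q^{>0}u_j\qquad\text{for all $s\in\N$ and all $j$.}\]

Suppose that $stu_j$ is not generically indecomposable for some $s$. Then $h\perp h'$ for some $h,h'\in\Q^{>0}u_j$. By Lemma \ref{lem:rules}, a common multiple of $h$, $h'$ and $tu_j$ is tame. So, after replacing $t$ by a multiple, each $tu_j$ is of one of two kinds: either it is tame, or all its multiples are generically indecomposable. A wild element of $\ind(tg)=\bigcup_j\ind(tu_j)$ is not a summand of a tame g-vector, so it equals some $tu_j$ of the second kind. This is the ray condition.

$(2)$ Let $\ind(tg)=\{h_1,\ldots,h_d\}$ and $C=\Cone\{h_1,\ldots,h_d\}$. The generic decomposition of $sh_i$ is $h_i^{\oplus s}$ if $h_i$ is tame, and has the single term $sh_i$ if $h_i$ is wild. Hence $\ind(stg)\subseteq C$ for all $s$. If $h\in\ind(sg)$, then $th$ is a direct summand of $stg$, so $h\in C$. This proves the first equality. Every point of $\Cone^\circ\{\ind(sg)\}$ now lies in $\delta g+C$ for some $\delta>0$, and $g\in\Cone^\circ\{h_1,\ldots,h_d\}$. This proves the second.

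If the $h_i$ are linearly dependent, there is a relation
\[v:=\sum_{i\in I}c_ih_i=\sum_{i\in J}c_ih_i\]
with $c_i\in\N$, where $I$ and $J$ are disjoint and not both empty. Both sums are direct, and $v\perp v$ by Lemma \ref{lem:rules}. So every $c_ih_i$ is tame. Then $2c_ih_i$ is not generically indecomposable, and the ray condition forces $h_i$ to be tame. Thus $\bigoplus_{i\in I}h_i^{\oplus c_i}$ and $\bigoplus_{i\in J}h_i^{\oplus c_i}$ are two different generic decompositions of $v$, contrary to Theorem \ref{thm:DF}(2).
\end{proof}

\subsection{Comparison with \texorpdfstring{$\TF$}{TF}-equivalence classes}
Since $[tg]_{\TF}=[g]_{\TF}$, Proposition \ref{prop:AI}(2) gives $\Cone^\circ\{\ind(\N g)\}\subseteq[g]_{\TF}$. Therefore
\begin{equation}\label{eq:chain}
\langle\ind(\N g)\rangle_\R\subseteq\langle[g]_{\TF}\rangle_\R\subseteq W_g^\perp.
\end{equation}

\begin{theorem}\label{thm:slice}
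Every g-vector $g$ satisfies
\[[g]_{\TF}\cap\langle\ind(\N g)\rangle_\R=\Cone^\circ\{\ind(\N g)\}.\]
\end{theorem}
\begin{proof}
Take $t$ and $\ind(tg)=\{h_1,\ldots,h_d\}$ as in Theorem \ref{thm:main}. Suppose that the left-hand side has a point outside $\Cone^\circ\{h_1,\ldots,h_d\}$. The segment from $g$ to this point lies in $[g]_{\TF}$ by convexity, and it meets $\Cone^\circ\{h_i\mid i\in I\}$ for some $I\subsetneq\{1,\ldots,d\}$. Put $u=\bigoplus_{i\in I}h_i$. Then $[u]_{\TF}=[g]_{\TF}$ by Proposition \ref{prop:AI}(2).

Choose $j\notin I$. We have $h_j\perp u$, and $h_j\in W_g^\perp=W_u^\perp$ by \eqref{eq:chain}. So Lemma \ref{lem:perturb}(2) gives $h_j\in\Cone\{\ind(\N u)\}$. As $u$ satisfies the ray condition, this cone is $\Cone\{h_i\mid i\in I\}$ by Theorem \ref{thm:main}(2). This contradicts the linear independence of $h_1,\ldots,h_d$.
\end{proof}

\begin{corollary}\label{cor:dim}
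The conditions in Theorem \ref{intro:TF} satisfy $(1)\Leftrightarrow(2)\Leftrightarrow(2')$ and $(3)\Leftrightarrow(2)+(4)$.
\end{corollary}
\begin{proof}
Condition $(1)$ says that the first inclusion in \eqref{eq:chain} is an equality, $(4)$ says this of the second, and $(3)$ says it of both. Hence $(3)\Leftrightarrow(1)+(4)$. Theorem \ref{thm:slice} gives $(1)\Rightarrow(2')$. By Theorem \ref{thm:main}, the open cone of $g$ is a non-empty open subset of $\langle\ind(\N g)\rangle_\R$, which gives $(2')\Rightarrow(2)\Rightarrow(1)$.
\end{proof}

\begin{corollary}\label{cor:tame}
If $g$ is tame, then all the conditions in Theorem \ref{intro:TF} hold, and $[g]_{\TF}=\Cone^\circ\{\ind(g)\}$.
\end{corollary}
\begin{proof}
Let $x\in W_g^\perp$ be a g-vector. Since $g\perp g$, Lemma \ref{lem:perturb}(1) provides $h=s(mg-x)$ with $h\perp g$. As $h\in W_g^\perp$, Lemma \ref{lem:perturb}(2) shows that $h$, and hence $x$, lies in $\langle\ind(\N g)\rangle_\R$. Such vectors $x$ span $W_g^\perp$, so both inclusions in \eqref{eq:chain} are equalities. This is condition $(3)$, which implies the others by Corollary \ref{cor:dim}. Finally, $g$ has no wild summand, so Theorem \ref{thm:main}(2) applies with $t=1$.
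\end{proof}

\end{document}
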